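# Heating of an Accelerated Detector by a Fluctuating Event Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a uniformly accelerated detector coupled to a massless scalar field whose light cone is perturbed by static random noise. An earlier white-noise analysis concluded that this model of a fluctuating horizon adds a Fermi–Dirac term to the spectrum and preserves the Unruh temperature. We treat bounded colored noise of any strength, without expanding in the noise, and find otherwise. If the noise varies along the direction of acceleration, a small-gap detector is strictly hotter than the Unruh value at almost every time at which its motion is subluminal. For a short correlation length we obtain the finite-time response up to terms that vanish with that length. In a limit of weak, short-range, isotropic noise, the rate is exactly the Planck rate plus $(m/24\pi)|\sinh\alpha\tau|^5$. Here $\alpha$ is the acceleration, $\tau$ the proper time and $m$ the first moment of the noise spectrum.

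## I. Introduction

A detector with proper acceleration $\alpha$ responds to the Minkowski vacuum as to a heat bath at temperature $\alpha/2\pi$ [1,2]. The same effect governs a detector held just outside a black hole, and it is closely related to Hawking radiation [3]. Its derivation assumes a sharp light cone. Metric fluctuations should blur the cone [4], and waves in a random medium provide a tractable model of the blurring [5,6].

Arias, Krein, Menezes and Svaiter [7] placed an accelerated detector in such a medium. For Gaussian white noise, at one loop and for short times, they obtained a correction to the response proportional to $(e^{2\pi E/\alpha}+1)^{-1}$. They also gave a topological argument that the noise cannot change the temperature. Bessa, Dueñas and Svaiter [8] reached similar one-loop conclusions for a Dirac field.

A medium selects a rest frame, so work on Lorentz violation is also relevant. Campo and Obadia [9] showed that modified dispersion destroys the Kubo–Martin–Schwinger (KMS) property, and that subluminal modes can invert the Boltzmann ratio. Husain and Louko [10] found that an inertial detector is excited above a critical velocity. Bailey, Nilsson and Star [11] recently computed the nonstationary accelerated response for constant Lorentz-violating coefficients. These works concern homogeneous backgrounds with a known dispersion relation. Moreover, the loss of the KMS property does not by itself exclude a thermal response [12].

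Two other lines of work suggest a mechanism. A uniformly moving charge radiates in a random medium [13]. A moving atom can be excited through the anomalous Doppler effect [14], and Intravaia [15] associated a temperature with this process for an atom near a surface. To our knowledge, the accelerated response in a random medium has not been determined beyond one loop.

Here we analyze the model of Ref. [7] to all orders in the noise. We prove that detailed balance at the Unruh temperature persists along the motion only if the noise is constant in the direction of acceleration. In every other case a small-gap detector is hotter. We then find the finite-time response for short-range noise of any strength, and evaluate it in closed form, for any duration, in a weak-noise scaling limit. We also give the one-loop temperature shift for isotropic colored noise, and show that the Fermi–Dirac term is absent.

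Section II defines the detector and the noise. Section III establishes the properties of the averaged Wightman function that we need. Section IV derives the transition probabilities and compares them with Ref. [7]. Conclusions are given in Section V. We set $\hbar=c=k_B=1$.

## II. The Unruh–DeWitt detector and the noise

Near the horizon, a static observer in the Schwarzschild geometry is equivalent to a Rindler observer. As in Ref. [7], we therefore take the world line

$$
t(\tau)=\alpha^{-1}\sinh\alpha\tau,\qquad x(\tau)=\alpha^{-1}\cosh\alpha\tau,\qquad y=z=0 .
\tag{1}
$$

The field obeys

$$
\left[n(\mathbf r)\,\partial_t^2-\Delta\right]\varphi=0,\qquad n=1+\mu ,
\tag{2}
$$

and is in its ground state for each realization of $\mu$.

The noise is real and statistically homogeneous, with zero mean and continuous realizations. Its spectrum is the even positive measure $S$ defined by

$$
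\langle\mu(\mathbf r)\mu(0)\rangle=\int e^{i\mathbf p\cdot\mathbf r}\,S(d\mathbf p).
\tag{3}
$$

Throughout the paper we assume that, for some constants $n_\pm$ and $L$,

$$
0<n_-\le n\le n_+,\qquad |\partial_x\mu|\le L,\qquad S(\{0\})=0 .
\tag{4}
$$

Positivity of $n$ is needed for a ground state to exist. Gaussian noise violates it, and is meaningful only order by order. The last condition excludes a random constant offset. Where indicated, we also assume

$$
b_0^2\equiv\int\frac{S(d\mathbf p)}{p^2}<\infty ,
\tag{5}
$$

which holds whenever the covariance is integrable. A randomly shifted and rotated lattice of smooth, compactly supported bumps, with independent, identically distributed, bounded and centered amplitudes, satisfies all these conditions. We say that the noise *depends on $x$* if $\partial_x\mu$ is not almost surely zero. Equivalently, $S(p_x\neq0)>0$.

To vary the strength and the correlation length, we use the family

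$$
\mu(\mathbf r)\ \longrightarrow\ \lambda\,\mu(\mathbf r/\ell),\qquad 0<\lambda,\ell\le1 .
\tag{6}
$$

The quantities $S$, $L$ and $b_0$ always refer to the unscaled noise. A parameter that is not mentioned equals one.

The world line is timelike in every realization when

$$
|\tanh\alpha\tau|<v_c\equiv n_+^{-1/2}.
\tag{7}
$$

We call such times *admissible*. For the family (6) we may take $v_c\to1$ as $\lambda\to0$. Any bounded interval is thus admissible for sufficiently weak noise.

Let $G^+(\tau',\tau'')$ be the Wightman function on the world line. At leading order in the monopole coupling, the averaged probability of a transition with energy change $E$ is proportional to

$$
F(E)=\int d\tau'd\tau''\,\chi(\tau')\chi(\tau'')\,e^{-iE(\tau'-\tau'')}\langle G^+(\tau',\tau'')\rangle .
\tag{8}
$$

The switching function $\chi$ is real and smooth, with compact support in the admissible interval. Sharp switching would give a divergence even without noise.

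We also use the time-resolved, or Wigner, rate [16],

$$
R(E,\tau)=\int d\zeta\,e^{-iE\zeta}\,\langle G^+(\tau+\zeta/2,\tau-\zeta/2)\rangle .
\tag{9}
$$

This integral is defined with a Gaussian damping factor, which is removed after the usual $i\epsilon$. The inverse temperature of a small-gap detector is

$$
\beta(\tau)=\lim_{E\to0}\frac1E\ln\frac{R(-E,\tau)}{R(E,\tau)} .
\tag{10}
$$

Without noise the rate is $R_U(E)=(E/2\pi)(e^{2\pi E/\alpha}-1)^{-1}$, and $\beta=2\pi/\alpha$. We denote the corresponding value of Eq. (8) by $F_U$.

## III. Spectral theory in a disordered medium

We shall write the averaged Wightman function as the Fourier transform of a positive measure and control its weight at spacelike momenta. The probabilistic tools are standard in the theory of random operators and homogenization [17,18]. We write $q=k_x$, and $C$ denotes a constant that may change from line to line.

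### A. The averaged Wightman function

The operator $H=-n^{-1}\Delta$ is self-adjoint and nonnegative in $L^2(n\,d^3r)$. Let $G_f(\mathbf r,\mathbf r')$ be the kernel of $f(\sqrt H)$ with respect to $n\,d^3r'$. The domain of $H$ is the second Sobolev space, whose elements are bounded and continuous in three dimensions. Hence $G_f$ is bounded and continuous when $|f(\omega)|\le C(1+\omega^2)^{-2}$. For $f\geq0$ it is real and positive definite.

Let $D_z$ be the kernel for $f=(\omega^2+z)^{-2}$, with $z>0$. It equals the ordinary kernel of $-\partial_z(-\Delta+zn)^{-1}$. The Feynman–Kac formula [17] gives

$$
D_z(\mathbf r,\mathbf r')=\int_0^\infty ds\,\frac{e^{-|\mathbf r-\mathbf r'|^2/4s}}{(4\pi s)^{3/2}}\;\mathbb E\!\left[I_se^{-zI_s}\right],
\qquad I_s=\int_0^s n(\mathbf B_{s'})\,ds' .
\tag{11}
$$

Here $\mathbb E$ averages over Brownian bridges of duration $s$ from $\mathbf r'$ to $\mathbf r$. Since $n_-s\le I_s\le n_+s$, we have $D_z(\mathbf r,\mathbf r)\le n_+/(8\pi\sqrt{zn_-})$. The indicator of $[0,W]$ is at most $4W^4(\omega^2+W^2)^{-2}$. In every realization, therefore,

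$$
G_{1_{[0,W]}}(\mathbf r,\mathbf r)\le CW^3 .
\tag{12}
$$

By homogeneity and Bochner's theorem, there are positive measures $\nu$ and $\hat\nu$ in $(\omega,\mathbf k)$, both even in $\mathbf k$, such that

$$
\langle G_f(\mathbf r,0)\rangle=\int f(\omega)e^{i\mathbf k\cdot\mathbf r}d\nu,\qquad
\langle\mu(\mathbf r)G_f(\mathbf r,0)\mu(0)\rangle=\int f(\omega)e^{i\mathbf k\cdot\mathbf r}d\hat\nu .
\tag{13}
$$

The ground-state Wightman function corresponds to $f=e^{-i\omega(t-i\epsilon)}/2\omega$. Equation (12) makes the singularity at $\omega=0$ integrable. With $d\rho=d\nu/2\omega$, we obtain

$$
\langle G^+(t,\mathbf r)\rangle=\int e^{-i\omega(t-i\epsilon)+i\mathbf k\cdot\mathbf r}\,d\rho,
\qquad \rho(\omega\le W)\le CW^2 .
\tag{14}
$$

Without noise, $d\nu_0=\delta(\omega-k)\,d\omega\,d^3k/(2\pi)^3$ and $d\rho_0=d\nu_0/2\omega$.

To use the wave equation, consider functions $\Psi(\mu,\mathbf y)$ with norm $\|\Psi\|^2=\langle\int n|\Psi|^2d^3y\rangle$. The translations

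$$
(U_{\mathbf r}\Psi)(\mu,\mathbf y)=\Psi(\mu(\cdot+\mathbf r),\mathbf y-\mathbf r)
$$

form a unitary group $U_{\mathbf r}=e^{-i\mathbf P\cdot\mathbf r}$ that commutes with $H$. Let $\hat\mu$ be multiplication by the random number $\mu(0)$. Then $U_{\mathbf r}\hat\mu U_{\mathbf r}^{-1}$ is multiplication by $\mu(\mathbf r)$.

Set $V=G_{1_{[0,W]}}(\mathbf y,0)$, so that $U_{\mathbf r}V=G_{1_{[0,W]}}(\mathbf y,\mathbf r)$. The joint spectral measures of $(\sqrt H,\mathbf P)$ in the vectors $V$ and $\hat\mu V$ are $\nu$ and $\hat\nu$, restricted to $\omega\le W$. The equation $-\Delta_{\mathbf r}U_{\mathbf r}V=n(\mathbf r)HU_{\mathbf r}V$ becomes

$$
(\mathbf P^2-H)V=\hat\mu HV .
\tag{15}
$$

Comparing the spectral measures of the two sides gives the exact identity

$$
(k^2-\omega^2)^2\,d\nu=\omega^4\,d\hat\nu .
\tag{16}
$$

### B. Bounds at spacelike momenta

Fix $u<v_c$ and let $W\le uQ$. We estimate $\mathcal N=\nu(\omega\le W,\ |q|\ge Q)$ in two ways.

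The first is a spectral-gap argument of Davis–Kahan type [19]. Choose $u/v_c<a<1$. Let $h$ be a smooth function of $q/Q$ that vanishes for $|q|\le aQ$ and equals one for $|q|\ge Q$. For $X=h(P_x)V$, Eq. (15) gives

$$
\mathbf P^2X=(1+\hat\mu)HX+[h(P_x),\hat\mu]\,HV .
$$

The left side has norm at least $a^2Q^2\|X\|$. The first term on the right has norm at most $n_+W^2\|X\|\le(u/v_c)^2Q^2\|X\|$.

Write $1-h(P_x)$ as a Fourier integral of translations, and use $\|[U_{s\hat{\mathbf x}},\hat\mu]\|\le L|s|$. This bounds the commutator by $CL/Q$. Since $\|HV\|\le CW^{7/2}$ by Eq. (12), it follows that

$$
\mathcal N\le\|X\|^2\le CL^2W^7/Q^6 .
$$

The second estimate uses Eq. (5). Multiplying the Fourier amplitudes of $\mu$ by $-i\mathbf p/p^2$ defines a homogeneous field $\mathbf b$ with $\nabla\cdot\mathbf b=\mu$ and $\langle\mathbf b^2\rangle=b_0^2$.

In each realization, $Y(\mathbf r)=U_{\mathbf r}HV$ takes values in $L^2(n\,d^3y)$. By Eq. (12), its norm is at most $CW^{7/2}$, and that of $\Delta Y=-nHY$ is at most $CW^{11/2}$. The gradient of the kernel of $(W^2-\Delta)^{-1}$ has $L^1$ norm $2/W$. Thus $\nabla Y$ has norm at most $CW^{9/2}$, again in each realization.

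Now insert $\mu Y=\nabla\cdot(\mathbf bY)-\mathbf b\cdot\nabla Y$ in Eq. (15), and apply $\Theta(|P_x|-Q)/|\mathbf P|$. The result is

$$
(1-u^2)\,Q\,\mathcal N^{1/2}\le Cb_0\left(W^{7/2}+W^{9/2}/Q\right),
$$

so that $\mathcal N\le Cb_0^2W^7/Q^2$.

Summing over dyadic frequency intervals converts these into bounds on $\rho$, with $W^6$ in place of $W^7$. Define the region $\mathcal C_v=\{0<\omega\le v|q|\}$. We divide $Q\le|q|<2Q$ into a fixed number of narrow intervals and apply the bounds with a slightly larger $u$. For all $v\le u$ this gives

$$
\rho\big(\mathcal C_v\cap\{Q\le|q|<2Q\}\big)\le C\lambda^2v^6\min(L^2,\,b_0^2Q^4).
\tag{17}
$$

We have restored $\lambda$, and $C$ depends only on $u$ and $n_\pm$. Under condition (5), a sum over dyadic $Q$ yields

$$
\int_{\mathcal C_v}|q|^{-j}\,d\rho\le C\lambda^2v^6,\qquad j=1,2,3 .
\tag{18}
$$

Without condition (5), the integral with $j=1$ is still finite, because Eq. (14) controls small $Q$.

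### C. Limiting forms

Consider the family (6). The Fourier transform of a bridge increment over a time $d$ has modulus $e^{-p^2d(1-d/s)}$. Integrating over the two times gives

$$
\langle\mathbb E(I_s-s)^2\rangle\le\lambda^2\int S(d\mathbf p)\,\min(s^2,\,4s\ell^2/p^2).
$$

For $I\ge n_-s$, the derivative of $Ie^{-zI}$ is bounded in modulus by $e^{-zn_-s/2}$. Dominated convergence in Eq. (11), together with $S(\{0\})=0$, now shows that

$$
\sup_{\mathbf r,\mathbf r'}\left\langle\left|D_z(\mathbf r,\mathbf r')-\frac{e^{-\sqrt z\,|\mathbf r-\mathbf r'|}}{8\pi\sqrt z}\right|\right\rangle\longrightarrow0 .
\tag{19}
$$

This holds as $\lambda\to0$ or as $\ell\to0$, in each case uniformly in the other parameter.

For the unscaled medium, $WD_{zW^2}(\mathbf r,0)$ equals $D_z(W\mathbf r,0)$ computed with $\ell=W$. Inserting Eq. (19) in Eq. (13) therefore gives three limits:

$$
\begin{aligned}
\nu&\to\nu_0 &&(\lambda\to0\ \text{or}\ \ell\to0),\\
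\lambda^{-2}\hat\nu&\to\nu_0*S &&(\lambda\to0),\\
W^{-3}d\hat\nu&\to\frac{\bar\omega^2d\bar\omega}{2\pi^2}\,S(d\mathbf k) &&(\omega=W\bar\omega,\ W\to0).
\end{aligned}
\tag{20}
$$

The convolution acts on $\mathbf k$. In the last line we used $\int_0^\infty\bar\omega^2(\bar\omega^2+z)^{-2}d\bar\omega=\pi/(4\sqrt z)$.

So far these limits hold for the test functions $(\omega^2+z)^{-2}e^{i\mathbf k\cdot\mathbf r}$, with $\bar\omega$ replacing $\omega$ in the last line. They imply weak convergence of the measures weighted by $(1+\omega^2)^{-2}$. Indeed, Lévy's continuity theorem gives tightness in $\mathbf k$. The functions $(1+\omega^2)^2/(z+\omega^2)^2$ span a dense subspace of $C[0,\infty]$, because their $z$ derivatives generate all powers of $(1+\omega^2)^{-1}$.

Equation (16) now gives, within any $\mathcal C_u$ with $u<1$,

$$
\lambda^{-2}d\rho\to d\rho_1\equiv\frac{\omega^4}{(k^2-\omega^2)^2}\,d(\rho_0*S)\qquad(\lambda\to0).
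\tag{21}
$$

At any fixed noise strength it gives

$$
W^{-6}d\rho\to\frac{\bar\omega^5d\bar\omega}{4\pi^2}\,\frac{S(d\mathbf k)}{k^4}\qquad(\omega=W\bar\omega,\ W\to0).
\tag{22}
$$

These limits hold for continuous functions of the frequency and of $q$, with compact support away from $q=0$. Under condition (5), Eq. (17) makes the contributions of small and large $|q|$ uniformly small. The limits then extend to continuous functions bounded by $C/|q|$, supported in $\mathcal C_u$ for Eq. (21) and in $\bar\omega\le C|q|$ for Eq. (22).

If the noise depends on $x$, the right side of Eq. (22) has positive mass on some compact set with $q>0$. For small $W$, that set lies in $\omega<vq$. By evenness in $\mathbf k$,

$$
\rho(0<\omega<\pm vq)>0\qquad\text{for every } v>0 .
\tag{23}
$$

The medium thus has spectral weight at arbitrarily small phase velocities. There is no counterpart of the critical velocity of Ref. [10].

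## IV. Transition probabilities

### A. The temperature at arbitrary noise strength

The two points in Eq. (9) are separated by $(2/\alpha)\sinh(\alpha\zeta/2)$ times the four-velocity at $\tau$. A Fourier component therefore enters only through its Doppler-shifted frequency,

$$
w=\omega\cosh\alpha\tau-q\sinh\alpha\tau .
\tag{24}
$$

Shifting $\zeta$ by $\mp i\pi/\alpha$ gives the Bessel integral

$$
\int d\zeta\,e^{-iE\zeta-i(2w/\alpha)\sinh(\alpha\zeta/2)}
=\frac4\alpha\,e^{\mp\pi E/\alpha}K_{2iE/\alpha}(2|w|/\alpha),\qquad\pm w>0 .
\tag{25}
$$

We must justify integrating this against $\rho$. For $|\mathrm{Re}\,s|\le1/2$ one has $|K_s(y)|\le K_{1/2}(y)=\sqrt{\pi/2y}\,e^{-y}$. Gaussian damping only convolves Eq. (25) with a narrow Gaussian in $E$. Dominated convergence thus removes both regulators whenever

$$
J(\tau)=\int K_{1/2}(2|w|/\alpha)\,d\rho<\infty .
$$

Take a compact admissible interval, and choose $u<v_c$ larger than all its velocities. Outside $\mathcal C_u$ we have $w\ge c\,\omega$ with $c>0$, so this part of $J$ is finite by Eq. (14). Inside $\mathcal C_u$ put

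$$
q=\kappa\cosh\alpha\tau_*,\qquad\omega=\kappa\sinh\alpha\tau_*,\qquad w=\kappa\sinh\alpha(\tau_*-\tau).
\tag{26}
$$

Here $\kappa$ has the sign of $q$, and $\sqrt{1-u^2}\,|q|\le|\kappa|\le|q|$. Consequently $\int d\tau\,K_{1/2}(2|w|/\alpha)\le C/|q|$, which is integrable over $\mathcal C_u$.

It follows that $J$ is finite for almost every admissible $\tau$. It is also finite at $\tau=0$. If the noise does not depend on $x$, we may set $L=0$ in Eq. (17). Then $\rho(\mathcal C_u)=0$, and $J$ is finite for every admissible $\tau$.

At all these times,

$$
\begin{aligned}
R(E,\tau)&=e^{-\pi E/\alpha}N_+(E,\tau)+e^{\pi E/\alpha}N_-(E,\tau),\\
N_\pm(E,\tau)&=\frac4\alpha\int_{\pm w>0}K_{2iE/\alpha}(2|w|/\alpha)\,d\rho .
\end{aligned}
\tag{27}
$$

The functions $N_\pm$ are even in $E$ and analytic for $|\mathrm{Im}\,E|<\alpha/4$. The first term has the Unruh Boltzmann ratio. The second has the inverted ratio, which was noticed for subluminal modes in Ref. [9]. Hence

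$$
R(E,\tau)-e^{-2\pi E/\alpha}R(-E,\tau)=\left(e^{\pi E/\alpha}-e^{-3\pi E/\alpha}\right)N_-(E,\tau),
\tag{28}
$$

and

$$
\beta(\tau)=\frac{2\pi}{\alpha}\,\frac{N_+(0,\tau)-N_-(0,\tau)}{N_+(0,\tau)+N_-(0,\tau)} .
\tag{29}
$$

The set $w<0$ is $\omega<q\tanh\alpha\tau$, and $K_0$ is strictly positive. If the noise depends on $x$ and $\tau\ne0$, Eq. (23) therefore gives $N_-(0,\tau)>0$. By analyticity, the zeros of $N_-$ in $E$ are then isolated. We have proved the following.

**First result.** *Assume Eq. (4). If the noise depends on $x$, then for almost every admissible $\tau$,*

$$
\beta(\tau)<2\pi/\alpha ,
$$

*and detailed balance at the Unruh temperature fails for all gaps outside a discrete set. If the noise does not depend on $x$, that detailed balance holds exactly at all admissible times. At $\tau=0$ it holds for every noise.*

No restriction on the strength or correlation length is involved. The argument of Ref. [7] relies on the periodicity of the world line in imaginary proper time. Detailed balance also requires a continuation through the strip $-2\pi/\alpha<\mathrm{Im}\,\zeta<0$. The components with $w<0$ grow there instead of decaying, and periodicity does not control them.

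### B. The one-loop shift for colored noise

From now on we assume Eq. (5). For isotropic noise define

$$
m=\int p\,S(d\mathbf p),
\tag{30}
$$

which is finite because $\int p_x^2\,S(d\mathbf p)\le L^2$.

The measure $\rho_0$ is $\omega\,d\omega/4\pi^2$ times the uniform distribution on the sphere $k=\omega$. The convolution of uniform distributions on spheres of radii $\omega$ and $p$ has density $1/(8\pi\omega pk)$ for $|\omega-p|<k<\omega+p$. Put $\omega=\xi\sinh\phi$ and $k=\xi\cosh\phi$, and use $d^3k=2\pi k\,dk\,dq$. Equation (21) becomes

$$
d\rho_1=\frac{\sinh^4\phi}{16\pi^2}\,\frac{S(d\mathbf p)}p\;\xi\,d\xi\,d\phi\,dq,
\qquad pe^{-\phi}<\xi<pe^{\phi},\quad|q|<\xi\cosh\phi ,
\tag{31}
$$

where integration over $\mathbf p$ is understood. We shall need the integral

$$
\int\frac{S(d\mathbf p)}p\int_0^\theta d\phi\,\sinh^4\phi\int_{pe^{-\phi}}^{pe^\phi}\xi\,d\xi
=m\int_0^\theta\sinh^4\phi\,\sinh2\phi\,d\phi=\frac m3\sinh^6\theta .
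\tag{32}
$$

Average the rates over $\tau$ with any smooth, normalized, nonnegative weight of compact support, and denote this average by a bar. The averaged integrand of $N_-(0,\tau)$ is continuous for $q\neq0$, supported in some $\mathcal C_u$, and bounded by $C/|q|$. Equation (21) therefore applies to it.

By Eqs. (14), (18) and (20), the average of $N_+(0,\tau)$ tends to its vacuum value $\alpha/4\pi^2$ as $\lambda\to0$. Equation (29) then shows that the averaged rates have temperature

$$
\frac\alpha{2\pi}+4\pi\overline{N_-}+o(\lambda^2)=\frac\alpha{2\pi}+\lambda^2\,\overline{\delta T}+o(\lambda^2).
$$

To evaluate $\delta T$, let $\theta=\alpha|\tau|$. The condition $w<0$ requires $\phi<\theta$. Then $|w|$ ranges from zero to $\xi\sinh(\theta-\phi)$, with $|dq|=|dw|/\sinh\theta$. Thus

$$
\delta T(\tau)=\frac1{2\pi\sinh\theta}\int\frac{S(d\mathbf p)}p\int_0^\theta d\phi\,\sinh^4\phi
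\int_{pe^{-\phi}}^{pe^\phi}\xi\,d\xi\int_0^{2\xi\sinh(\theta-\phi)/\alpha}K_0(y)\,dy .
\tag{33}
$$

Since $\int_0^\infty K_0\,dy=\pi/2$, Eq. (32) gives, for nonzero noise and $\tau\neq0$,

$$
0<\delta T(\tau)<\frac m{12}\,|\sinh\alpha\tau|^5 .
\tag{34}
$$

The upper bound is approached as $\alpha\to0$ at fixed $\theta$, that is, when the correlation length is small compared with $1/\alpha$.

### C. The finite-time response

We return to noise of arbitrary strength, not necessarily isotropic. Equations (8) and (14) give

$$
F(E)=\int|A|^2\,d\rho,\qquad A(\omega,q)=\int d\tau\,g(\tau)\,e^{i\omega t(\tau)-iqx(\tau)},\qquad g=\chi e^{iE\tau}.
\tag{35}
$$

Choose $u<v_c$ larger than every velocity in the support of $\chi$, and let $\ell\to0$.

Outside $\mathcal C_u$, the derivative of the phase is $w\ge c\,\omega$, and its higher derivatives are $O(\omega)$. Integration by parts shows that $A$ decays faster than any power of $\omega$, uniformly in $q$. The bound in Eq. (14) controls small $\omega$ uniformly in $\lambda$ and $\ell$. The measure $\nu_0$ gives no weight to the closure of $\mathcal C_u$. By Eq. (20), this region therefore contributes $F_U(E)+o(1)$.

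Inside $\mathcal C_u$, the phase is $-(\kappa/\alpha)\cosh\alpha(\tau-\tau_*)$. It has a single nondegenerate stationary point, and $\tau_*$ ranges over a bounded set. The stationary-phase expansion [20] gives, uniformly and up to an overall phase,

$$
A=\sqrt{\frac{2\pi}{\alpha|\kappa|}}\left[g-\frac{i\,g''}{2\alpha\kappa}+\frac{i\alpha\,g}{8\kappa}+O(\kappa^{-2})\right]_{\tau=\tau_*}.
$$

Using $\mathrm{Im}(g^*g'')=E(\chi^2)'$, we find

$$
|A|^2=\frac{2\pi\,\chi^2(\tau_*)}{\alpha|\kappa|}+E\,\frac{2\pi\,(\chi^2)'(\tau_*)}{\alpha^2\kappa|\kappa|}+O(|q|^{-3}).
\tag{36}
$$

The error bound also holds for small $|q|$, because $A$ is bounded.

Under the scaling (6), the integral of a function $f(\omega,q)$ against $\rho$ becomes $\ell^{-2}\int f(\omega/\ell,q/\ell)\,d\rho|_{\ell=1}$. The two explicit terms in Eq. (36) and the error bound are homogeneous of degrees $-1$, $-2$ and $-3$. All three are integrable by Eq. (18). In particular, the error contributes $O(\lambda^2\ell)$. Adding the two regions proves our next statement.

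**Second result.** *Assume Eqs. (4) and (5). For fixed $E$ and $\chi$, as $\ell\to0$ and uniformly in $\lambda$,*

$$
F(E)=\frac{\mathcal A}{\ell}+F_U(E)+\mathcal B\,E+o(1).
\tag{37}
$$

*The coefficients are finite and independent of the gap. With $\rho$ evaluated at $\ell=1$, they are*

$$
\mathcal A=\frac{2\pi}\alpha\int_{\mathcal C_u}\frac{\chi^2(\tau_*)}{|\kappa|}\,d\rho,\qquad
\mathcal B=\frac{2\pi}{\alpha^2}\int_{\mathcal C_u}\frac{(\chi^2)'(\tau_*)}{\kappa|\kappa|}\,d\rho .
\tag{38}
$$

Suppose that the noise depends on $x$, and that $\chi$ has no zero on some interval $(0,\tau_0)$. This covers a measurement that starts at rest, as in Ref. [7]. Equation (23) then gives $\mathcal A>0$.

Without noise, $F_U(-E)-F_U(E)=(E/2\pi)\int\chi^2d\tau$. At fixed $\lambda$ and $E\neq0$, Eq. (37) therefore implies

$$
\frac1E\ln\frac{F(-E)}{F(E)}=\ell\;\frac{\int\chi^2d\tau-4\pi\mathcal B}{2\pi\mathcal A}+o(\ell).
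\tag{39}
$$

To leading order, the probabilities obey detailed balance with a gap-independent inverse temperature that vanishes with the correlation length. If $\chi$ is a fixed function of the rapidity $\alpha\tau$, then $\mathcal A$, $\mathcal B$ and $\int\chi^2d\tau$ are all proportional to $1/\alpha$. The acceleration then drops out of the leading term in Eq. (39).

The coefficients can be evaluated explicitly in two regimes. The first is slow motion, at any noise strength. Take $\chi=\chi_0(\alpha\tau/W)$, and let $W\to0$ after $\ell\to0$. The integrand of $\mathcal A$ is $\chi_0^2(\bar\omega/q)/|q|+O(W^2/|q|)$, with support in $\bar\omega\le C|q|$. Equation (22) gives

$$
\mathcal A\sim\frac\Lambda{4\pi}\int\chi^2|\alpha\tau|^5d\tau,\qquad
\Lambda=\int\frac{|p_x|^5}{p^4}\,S(d\mathbf p).
$$

Equation (18) gives $\mathcal B=O(W^4)\int\chi^2d\tau$. The temperature in Eq. (39) is then

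$$
T\sim\frac{\Lambda}{2\ell}\;\frac{\int\chi^2|\alpha\tau|^5d\tau}{\int\chi^2d\tau}.
\tag{40}
$$

It grows as the fifth power of the velocity. Only the two-point function of the noise enters, however strong or non-Gaussian the noise may be.

The second regime is weak isotropic noise, at any velocity. As $\lambda\to0$, we have $\mathcal B=O(\lambda^2)$, and $\lambda^{-2}\mathcal A$ tends to the first integral in Eq. (38) taken with $\rho_1$. At fixed $\omega$, Eq. (26) gives $|dq|/(\alpha|\kappa|)=|d\tau_*|/|\sinh\alpha\tau_*|$. The constraint $|q|<k$ becomes $\phi<\alpha|\tau_*|$. Equations (31) and (32) then yield

$$
\lim_{\lambda\to0}\lambda^{-2}\mathcal A=\frac m{24\pi}\int\chi^2\,|\sinh\alpha\tau|^5d\tau .
$$

For isotropic noise $\Lambda=m/6$, so the two regimes agree where they overlap.

Because Eq. (37) is uniform in $\lambda$, we may take $\lambda^2=\ell\to0$. This sends the amplitude and the range of the noise to zero, while the first moment of its spectrum stays equal to $m$. Every bounded time interval becomes admissible.

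**Third result.** *For isotropic noise satisfying Eqs. (4) and (5), and for every smooth, compactly supported $\chi$,*

$$
\lim_{\lambda^2=\ell\to0}F(E)=F_U(E)+\frac m{24\pi}\int d\tau\,\chi^2(\tau)\,|\sinh\alpha\tau|^5 .
\tag{41}
$$

This is a limit of the full response, with no truncation of the loop expansion. It is the response produced by the vacuum correlation function plus the local term $(m/24\pi)|\sinh\alpha\tau|^5\delta(\zeta)$. The rate and small-gap temperature of that correlation function are

$$
R(E,\tau)=\frac{E/2\pi}{e^{2\pi E/\alpha}-1}+\frac m{24\pi}|\sinh\alpha\tau|^5,\qquad
\frac1{\beta(\tau)}=\frac\alpha{2\pi}+\frac m{12}|\sinh\alpha\tau|^5 .
\tag{42}
$$

### D. Comparison with white noise

White noise of intensity $\sigma^2$, cut off at $p_{\max}$, has $m=\sigma^2p_{\max}^4/8\pi^2$. The heating term thus diverges when the cutoff is removed. Since it is concentrated at $\zeta=0$, it is missed by a calculation at separated points.

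We finally repeat the formal one-loop calculation at separated points. It is not used in any of the results above. As in Ref. [7], we discard the divergent constant in the free Green function at coincidence, which leaves $i\omega/4\pi$. The convolution of two free retarded functions is $ie^{i\omega r}/8\pi\omega$. The correction to the retarded function is therefore $-\sigma^2\omega^4e^{i\omega r}/32\pi^2$.

In the ground state, $G^+=\pi^{-1}\int_0^\infty d\omega\,e^{-i\omega t}\,\mathrm{Im}\,G_R$. This gives

$$
\langle G_1^+(t,\mathbf r)\rangle=\frac{3\sigma^2}{8\pi^3}\left[\frac1{(t-r-i\epsilon)^5}-\frac1{(t+r-i\epsilon)^5}\right].
\tag{43}
$$

The correction is real off the light cone. The expression in Ref. [7] was obtained from the residue at $\omega=k$ alone, which omits the continuous weight in Eq. (21). It is imaginary at spacelike separation, where it would give a nonzero commutator.

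On the world line, for $\zeta\ne0$, Eq. (43) equals $(3\sigma^2/4\pi^3)\sinh(5\alpha|\tau|)\,f_5$, where $f_j=|(2/\alpha)\sinh(\alpha\zeta/2)|^{-j}$. Differentiation gives

$$
24f_5=(\partial_\zeta^2-\alpha^2/4)(\partial_\zeta^2-9\alpha^2/4)f_1 .
$$

The transform of $f_1$ is $-2\,\mathrm{Re}\,\psi(\tfrac12+iE/\alpha)$ plus a constant, where $\psi$ is the digamma function. Up to a polynomial in $E$ from contact terms, the correction to the rate is

$$
-\frac{\sigma^2\sinh5\alpha|\tau|}{16\pi^3}\left(E^2+\frac{\alpha^2}4\right)\left(E^2+\frac{9\alpha^2}4\right)\mathrm{Re}\,\psi\!\left(\frac12+\frac{iE}\alpha\right).
\tag{44}
$$

This expression is even in $E$. The Fermi–Dirac term of Ref. [7] has a nonpolynomial odd part containing $\tanh(\pi E/\alpha)$, so it does not occur.

## V. Conclusions

In the random-medium model of a fluctuating horizon, the noise changes the temperature seen by an accelerated detector. Disorder along the direction of motion creates spectral weight at arbitrarily low phase velocities. The moving detector sees part of this weight at negative frequency and is excited by it. This gives $\beta(\tau)<2\pi/\alpha$ at any noise strength.

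For short-range noise, the Unruh response survives in Eq. (37) only as a subleading term. Even noise of vanishing amplitude can leave the finite effect (41). This recalls the way short-distance Lorentz violation reaches low energies through loop corrections [21]. For $m\ll\alpha$, the noise term in Eq. (42) overtakes the small-gap Planck rate after a proper time of order $(5\alpha)^{-1}\ln(\alpha/m)$.

Our results hold at leading order in the detector coupling, for a prescribed world line, and at velocities for which that world line is timelike in every realization. They concern noise that is static in an inertial frame. Superluminal motion, time-dependent noise and the flux reaching infinity from a black hole are not treated here.
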